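\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\bg}{\mathrm{big}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title[Nowhere generalized density ideals]{Density-Like Ideals Which Are Nowhere Generalized Density Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuum many tall nonpathological density-like ideals on $\omega$ such that no restriction to a positive set, and no tall Rudin--Keisler image of such a restriction, is a generalized density ideal. In fact, none of the resulting quotient Boolean algebras is isomorphic to the quotient by a generalized density ideal, and those coming from different members of the family are never isomorphic. This strengthens the main theorem of Kwela and Leonetti. We also determine the density-like ideals which are representable in $c_0$, and we answer the question of Kwela and Leonetti on strongly-density-like submeasures.
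\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All ideals on $\omega$ are assumed to be proper and to contain the family $\Fin$ of finite sets. The sets outside an ideal $\I$ are called positive. For a positive set $A$, we regard the restriction $\I\rest A:=\I\cap\Pow(A)$ as an ideal on $\omega$ by enumerating $A$. An ideal is tall if every infinite set has an infinite subset in it. We identify $n\in\omega$ with $\{0,\ldots,n-1\}$.

A lower semicontinuous submeasure (lscsm) is a monotone subadditive map $\varphi:\Pow(\omega)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on finite sets, and satisfies $\varphi(A)=\sup_n\varphi(A\cap n)$. We put
$$
\|A\|_\varphi:=\lim_n\varphi(A\setminus n)\quad\text{and}\quad \Exh(\varphi):=\{A\subseteq\omega:\|A\|_\varphi=0\}.
$$
By Solecki's theorem \cite{So}, the ideals of this form are exactly the analytic P-ideals. Such an ideal is nonpathological if $\varphi$ can be chosen to be a pointwise supremum of measures. We are concerned with two subclasses, see \cite{Fa02,ST}.

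\begin{defi}
An ideal is a \textbf{generalized density ideal} if it equals $\Exh(\sup_n\mu_n)$, where the $\mu_n$ are lscsms with pairwise disjoint finite supports.
\end{defi}

\begin{defi}
A lscsm $\varphi$ is \textbf{density-like} if for each $\eps>0$ there is $\delta>0$ such that every sequence of pairwise disjoint finite sets of $\varphi$-value less than $\delta$ has a subsequence whose union has $\varphi$-value less than $\eps$. In this case the ideal $\Exh(\varphi)$ is called density-like too.
\end{defi}

Generalized density ideals are density-like. Borodulin-Nadzieja, Farkas, and Plebanek \cite[Question 5.11]{BFP} asked about the converse, in connection with their problem of describing the ideals representable in $c_0$ \cite[Question 5.10]{BFP}. These are the ideals of the form $\{A:\sum_{n\in A}f(n)\text{ converges unconditionally}\}$ with $f:\omega\to c_0$. Kwela and Leonetti showed that the converse fails. More precisely, there are $2^\omega$ pairwise nonisomorphic nonpathological density-like ideals which are not generalized density ideals, and they can be taken all nontall or all tall \cite[Theorems 3.7 and 4.24]{KL}.

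The members of both families are assembled from generalized density ideals, and each has a restriction which is a tall generalized density ideal. One may wonder whether this is unavoidable. Write $\J\preceq\I$ if $\J$ is a Rudin--Keisler image of a restriction of $\I$, that is, if there are $A\subseteq\omega$ and $h:A\to\omega$ with
$$
\J=\{B\subseteq\omega:h^{-1}[B]\in\I\}.
$$
This relation is transitive, and $\I\rest A\preceq\I$ for each positive $A$.

\begin{question}\label{q:main}
Let $\I$ be a tall density-like ideal. Must some restriction of $\I$ to a positive set be a generalized density ideal? Must there at least be a tall generalized density ideal $\J\preceq\I$?
\end{question}

Our main result answers both parts in the negative, even if ideals are compared only through their quotient Boolean algebras. It is a theorem of ZFC, and the isomorphisms in it are arbitrary.

\begin{thm}\label{thm:main}
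There is a family $\{\I_\alpha:\alpha\in2^\omega\}$ of tall nonpathological density-like ideals such that, for every $\alpha$ and every tall ideal $\J\preceq\I_\alpha$:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Pow(\omega)/\J$ is not isomorphic to $\Pow(\omega)/\G$ for any generalized density ideal $\G$;
\item $\Pow(\omega)/\J$ is not isomorphic to $\Pow(\omega)/\J'$ for any $\J'\preceq\I_\beta$ with $\beta\neq\alpha$.
\end{enumerate}
In particular, this applies to $\J=\I_\alpha\rest A$ for every positive set $A$.
\end{thm}

The closest predecessor of (b) is the theorem of Oliver \cite{Ol04}, answering a question of Farah \cite{Fa02}, that there are $2^\omega$ pairwise nonisomorphic quotients by analytic P-ideals. His construction is the one behind the nontall examples in \cite{KL}.

Our further results are as follows. Here $E_\I$ is equality modulo $\I$ on $\Pow(\omega)$, $E_{c_0}$ is equality modulo $c_0$ on $\mathbb R^\omega$, and $\le_{\mathrm B}$ is Borel reducibility.
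\begin{enumerate}[label=(\roman*)]
\item A density-like ideal is representable in $c_0$ if and only if it is a nonpathological generalized density ideal (Theorem \ref{thm:c0}). An analytic P-ideal $\I$ satisfies $E_\I\le_{\mathrm B}E_{c_0}$ if and only if it is a generalized density ideal (Theorem \ref{thm:borel}). So the ideals $\J$ in Theorem \ref{thm:main} have neither property.
\item Theorem \ref{thm:main} is optimal. Up to isomorphism, exactly three generalized density ideals lie $\preceq$-below $\I_\alpha$, and these three lie below every tall density-like ideal (Theorem \ref{thm:class} and Proposition \ref{prop:three}). For Borel reducibility, a turbulent common lower bound with $E_{c_0}$ always exists (Theorem \ref{thm:turb}).
\item Every density-like ideal is generated by a strongly-density-like lscsm (Proposition \ref{prop:strong}). This answers \cite[Question 5]{KL}.
\end{enumerate}

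\section{Preliminaries}\label{sec:prelim}

We use the following standard facts without mention. The ideal $\Exh(\varphi)$ is tall if and only if $\varphi(\{n\})\to0$. If it is density-like, then every lscsm generating it is density-like \cite[Section 5]{BFP}. Each lscsm is countably subadditive, and hence
\begin{equation}\label{eq:sum}
\textstyle A_n\in\Exh(\varphi)\text{ for all }n\ \text{ and }\ \sum_n\varphi(A_n)<\infty\quad\Longrightarrow\quad\bigcup_nA_n\in\Exh(\varphi).
\end{equation}
If the $\mu_n$ have pairwise disjoint finite supports and $\nu=\sup_n\mu_n$, then $\|A\|_\nu=\limsup_n\mu_n(A)$. Finally, $\|A\|_\varphi$ depends only on the class $[A]\in\Pow(\omega)/\Exh(\varphi)$, so we also write $\|a\|_\varphi$ for elements $a$ of the quotient.

The first lemma is known, cf.\ \cite{Fa02,Ol04}. We include the proof.

\begin{lem}\label{lem:cont}
Let $\Phi:\Pow(\omega)/\Exh(\varphi)\to\Pow(\omega)/\Exh(\psi)$ be an isomorphism. For every $\eps>0$ there is $\delta>0$ such that $\|a\|_\varphi<\delta$ implies $\|\Phi(a)\|_\psi<\eps$.
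\end{lem}
\begin{proof}
Otherwise there are sets $A_n$ with $\varphi(A_n)<2^{-n}$ and $\|\Phi([A_n])\|_\psi\ge\eps$. The elements $b_n:=[\bigcup_{i\ge n}A_i]$ decrease and $\|b_n\|_\varphi\to0$, so they have no nonzero lower bound. Choose decreasing representatives $D_n$ of $\Phi(b_n)$, and finite sets $F_n\subseteq D_n\setminus n$ with $\psi(F_n)>\eps/2$. Then $[\bigcup_nF_n]$ is a nonzero lower bound of the $\Phi(b_n)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:image}
Let $\J\preceq\Exh(\varphi)$. Then there is a finite-to-one witness $h$. For such $h$, the map $\theta(B):=\varphi(h^{-1}[B])$ is a lscsm with
$$
\|B\|_\theta=\|h^{-1}[B]\|_\varphi\quad\text{and}\quad\J=\Exh(\theta).
$$
If $\varphi$ is density-like, then so is $\theta$.
\end{lem}
\begin{proof}
The fibers of any witness belong to the P-ideal $\Exh(\varphi)$, since $\Fin\subseteq\J$. Some $Z\in\Exh(\varphi)$ contains each fiber up to a finite set, and we remove $Z$ from the domain. Now the sets $h^{-1}[\{0,\ldots,n\}]$ are finite and increase to the domain of $h$, and preimages of disjoint finite sets are disjoint and finite. All the claims follow.
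\end{proof}

\begin{lem}\label{lem:crit}
Let $(J_n)$ be a partition of $\omega$ into finite intervals such that $\varphi(A\cap J_n)\to0$ implies $A\in\Exh(\varphi)$. Then $\Exh(\varphi)$ is a generalized density ideal.
\end{lem}
\begin{proof}
The reverse implication always holds, so we can take $\mu_n(A):=\varphi(A\cap J_n)$.
\end{proof}

\section{Density-like ideals from trees}\label{sec:trees}

The construction combines three known ingredients: the logarithmic submeasures of Louveau and Veli\v{c}kovi\'c \cite{LV}, submeasures defined by covering in a tree, as for trace ideals \cite{BY,HZ}, and the big and small sets of bushy tree forcing, see \cite{KM}.

Given a sequence $\bm m=(m_u)_{u\in\omega}$ of positive integers, put
$$
n_0:=1,\qquad n_{u+1}:=n_u+2^{m_u}-1,\qquad I_u:=[n_u,n_{u+1}).
$$
We call $\bm m$ \textbf{rapid} if $m_u\ge n_u^2$ for all $u$. Fix a rapid $\bm m$. Note that it is increasing and that $n_u>u$.

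We turn $\omega$ into a tree with root $0$ by declaring $I_u$ to be the set of children of $u$. We write $u\sqsubseteq v$ if $u$ lies on the path from $0$ to $v$; this implies $u\le v$. The levels of the tree are the intervals $T_\ell=[t_\ell,t_{\ell+1})$, where $t_0=0$ and $t_{\ell+1}=n_{t_\ell}$. For $C\subseteq\omega$ and $s\in\omega$, let
$$
C^\uparrow:=\{v:u\sqsubseteq v\text{ for some }u\in C\}\quad\text{and}\quad s^\uparrow:=\{s\}^\uparrow.
$$
Define the submeasures
$$
\rho_u(C):=\frac{\log_2(1+|C\cap I_u|)}{m_u},\qquad
\sigma(C):=\begin{cases}\sup_u\rho_u(C)&\text{if }0\notin C,\\ 1&\text{if }0\in C.\end{cases}
$$
Then $\rho_u(I_u)=1$. Since $1+Nk\le N(1+k)$, we have
\begin{equation}\label{eq:ultra}
\rho_u(C_1\cup\cdots\cup C_N)\le\max_i\rho_u(C_i)+\frac{\log_2N}{m_u}.
\end{equation}

\begin{defi}
Say that $C$ \textbf{covers} $A$ if $A\subseteq C^\uparrow$. Put
$$
\varphi(A)=\varphi_{\bm m}(A):=\inf\{\sigma(C):C\text{ covers }A\}\quad\text{and}\quad\I_{\bm m}:=\Exh(\varphi).
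$$
\end{defi}

Clearly $\varphi$ is monotone and subadditive, and $\varphi(A^\uparrow)=\varphi(A)\le\sigma(A)\le1$. We need a dual description of $\varphi$.

\begin{defi}
Let $\eps\in(0,1)$. An \textbf{$\eps$-tree with root $s$} is a finite set $S$ with $s\in S\subseteq s^\uparrow$ such that:
\begin{itemize}
\item $S$ contains the parent of each of its elements other than $s$;
\item each $u\in S$ either is a leaf, that is, $S\cap I_u=\emptyset$, or satisfies $\rho_u(S)>\eps$.
\end{itemize}
A set $A$ is \textbf{$\eps$-big above $s$} if it contains all leaves of some $\eps$-tree with root $s$. The set of such $s$ is denoted by $\bg_\eps(A)$.
\end{defi}

We have $A\subseteq\bg_\eps(A)$. Attaching $\eps$-trees to the leaves of an $\eps$-tree produces an $\eps$-tree, so
\begin{equation}\label{eq:graft}
W\subseteq\bg_\eps(A)\quad\Longrightarrow\quad\bg_\eps(W)\subseteq\bg_\eps(A).
\end{equation}

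\begin{lem}\label{lem:dual}
Let $\eps\in(0,1)$. Then $\varphi(A)>\eps$ if and only if $A$ is $\eps$-big above $0$. If $\varphi(A)\le\eps$, then $A$ has a cover $C\subseteq\bg_\eps(A)$ with $\sigma(C)\le\eps$.
\end{lem}
\begin{proof}
Suppose that $0\notin\bg_\eps(A)$, and let $C$ be the set of $\sqsubseteq$-minimal elements of $\bg_\eps(A)$. Then $C$ covers $A$ and $0\notin C$. If $\rho_u(C)>\eps$, then $u\in\bg_\eps(A)$ by \eqref{eq:graft}, against minimality. Hence $\sigma(C)\le\eps$.

Conversely, let $S$ be an $\eps$-tree with root $0$ and leaves in $A$. As $S$ is finite, it is an $\eps'$-tree for some $\eps'\in(\eps,1)$. If $\sigma(C)\le\eps'$, then $0\notin C$ and each nonleaf of $S$ has a child in $S\setminus C$. So we can walk from $0$ to a leaf while avoiding $C$, and $C$ does not cover $A$. Thus $\varphi(A)\ge\eps'$.
\end{proof}

\begin{thm}\label{thm:basic}
The map $\varphi$ is a lscsm, and $\I_{\bm m}$ is a tall nonpathological density-like ideal.
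\end{thm}
\begin{proof}
Lemma \ref{lem:dual} gives lower semicontinuity, because $\eps$-trees are finite. It also gives $\varphi(T_\ell)=1$ for all $\ell$, so $\I_{\bm m}$ is proper. Since $\varphi(\{v\})\le1/m_u$ for $v\in I_u$, the ideal is tall.

\medskip
\textsc{Density-like.} Let $\delta\in(0,1)$, and let $(F_k)$ be finite sets with $\varphi(F_k)<\delta$. Choose finite covers $C_k$ of $F_k$ with $\sigma(C_k)<\delta$. After passing to a subsequence, $(C_k)$ converges in $2^\omega$ to a set $C$, and $\sigma(C)\le\delta$. After passing to a further subsequence, $C_k\cap I_u=C\cap I_u$ whenever some $C_j$ with $j<k$ meets $I_u$. For each $u$, the set $I_u\cap\bigcup_kC_k$ is then contained in $C\cup C_j$ for a single $j$. Therefore $\varphi(\bigcup_kF_k)\le\sigma(\bigcup_kC_k)\le2\delta$.

\medskip
\textsc{Nonpathological.} For an $\eps$-tree $S$ with root $0$, consider the random walk which starts at $0$ and moves to a uniformly chosen child in $S$ until it reaches a leaf. Let $\mu_S$ be the distribution of this leaf. Let $\psi$ be the supremum of the measures $\eps\mu_S$ over all such pairs $(\eps,S)$. By Lemma \ref{lem:dual}, $\varphi\le\psi$.

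Fix $\eta\in(0,1)$. Suppose that $\varphi(A)\le\delta<1$, and take a cover $C$ of $A$ with $\sigma(C)\le\delta$. If $\eps\le\eta$, then $\eps\mu_S(A)\le\eta$. If $\eps>\eta$, we use that the walk can end in $A$ only if one of its steps enters $C$. This gives
$$
\mu_S(A)\le\sum_{u\text{ nonleaf of }S}\frac{|C\cap I_u|}{|S\cap I_u|}\le\sum_{u\in\omega}\frac{\lfloor2^{\delta m_u}-1\rfloor}{2^{\eta m_u}-1}.
$$
For $\delta\le\eta/2$, the $u$-th term of the last series is at most $2^{-\eta m_u/2}$, and each term vanishes for small $\delta$. By dominated convergence, the series is at most $\eta$ for small $\delta$. So there is $\delta>0$ such that $\varphi(A)\le\delta$ implies $\psi(A)\le\eta$. Hence $\Exh(\psi)=\I_{\bm m}$.
\end{proof}

\section{Solutions to Question \ref{q:main}}\label{sec:solutions}

Let $\bm m$ be rapid. The next lemma is the main step. It says that small sets attached to the leaves of a tree can be thinned out until their union is small outside one cone. This depends on different nodes having very different numbers of children. The homogenization in the proof is modeled on the ``rapid reading'' arguments of forcing with normed trees and creatures, cf.\ \cite{GS,KS}.

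\begin{lem}\label{lem:key}
Let $\eps,\delta\in(0,1)$, and let $S$ be an $\eps$-tree with root $s\ge2/\eps$. For each leaf $x$ of $S$, let $P_x$ be a set with $\varphi(P_x)\le\delta$. Then there is a set $X$ of leaves which is $\eps/2$-big above $s$ and satisfies
$$
\varphi\Big(\bigcup_{x\in X}P_x\setminus s^\uparrow\Big)\le2\sqrt\delta.
$$
\end{lem}
\begin{proof}
Choose covers $C_x$ of $P_x$ with $\sigma(C_x)\le\delta$. Working from the leaves to the root, we define for each $v\in S$ a set of leaves $X_v\subseteq v^\uparrow$ such that
\begin{equation}\label{eq:homog}
X_v\text{ is $\eps/2$-big above $v$, and $C_x\cap n_v$ is the same for all $x\in X_v$.}
\end{equation}
If $v$ is a leaf, put $X_v:=\{v\}$. Otherwise, for each $w\in S\cap I_v$ the set $C_x\cap n_v$ is constant for $x\in X_w$, because $n_v\le n_w$. According to this constant value, $S\cap I_v$ splits into at most $2^{n_v}$ classes. By \eqref{eq:ultra}, some class $W$ satisfies
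$$
\rho_v(W)\ge\rho_v(S)-\frac{n_v}{m_v}>\eps-\frac1{n_v}>\frac\eps2,
$$
since $n_v>s$. Then $X_v:=\bigcup_{w\in W}X_w$ satisfies \eqref{eq:homog}.

Put $X:=X_s$. By construction, $x\in X_v$ whenever $x\in X$ and $s\sqsubseteq v\sqsubseteq x$.

We claim that, for each $u\notin s^\uparrow$, there are at most $n_u$ distinct sets $C_x\cap I_u$ with $x\in X$. Let $v(x)$ be the first node larger than $u$ on the path from $s$ to $x$, and let $v(x):=x$ if there is no such node. The node $v(x)$ determines $C_x\cap I_u$. Indeed, this is trivial if $v(x)$ is a leaf, and otherwise $I_u\subseteq n_{v(x)}$ and \eqref{eq:homog} applies. If $s>u$, then $v(x)=s$ for all $x$. If $s<u$, then $v(x)$ is either $s$ or a child of some $p\in s^\uparrow$ with $p\le u$. Here $p\neq u$, as $u\notin s^\uparrow$. In both cases $v(x)<n_u$, which proves the claim.

The set $C:=\bigcup_{x\in X}C_x\setminus s^\uparrow$ covers $\bigcup_{x\in X}P_x\setminus s^\uparrow$ and omits $0$. If $u\in s^\uparrow$, then $C\cap I_u=\emptyset$. The same holds if $m_u<1/\delta$, since then $I_u$ meets no $C_x$. For all other $u$, the claim and \eqref{eq:ultra} give
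$$
\rho_u(C)\le\delta+\frac{\log_2n_u}{m_u}\le\delta+\frac1{\sqrt{m_u}}\le2\sqrt\delta.\qedhere
$$
\end{proof}

It follows that every tall ideal below $\I_{\bm m}$ retains the tree structure.

\begin{prop}\label{prop:local}
Let $\J\preceq\I_{\bm m}$ be tall, and let $h$ and $\theta$ be as in Lemma \ref{lem:image}. Let $\eps\in(0,1)$, and let $\ell$ satisfy $t_\ell\ge2/\eps$. If $\|B\|_\theta>\eps$, then there are a set $W\subseteq T_\ell$ which is $\eps$-big above $0$ and sets $B_s\subseteq B$, for $s\in W$, such that
\begin{equation}\label{eq:located}
h^{-1}[B_s]\setminus s^\uparrow\in\I_{\bm m}\quad\text{and}\quad h^{-1}[B_s]\setminus n\text{ is $\eps/2$-big above $s$ for all $n$.}
\end{equation}
Moreover, if $W$ is finite and $\eps$-big above $0$, and $(B_s)_{s\in W}$ is any family satisfying \eqref{eq:located}, then
\begin{equation}\label{eq:bounds}
\Big\|\bigcup_{s\in W}B_s\Big\|_\theta\ge\frac\eps2\qquad\text{and}\qquad\Big\|\bigcup_{s\in V}B_s\Big\|_\theta\le\sigma(V)\ \text{ for all }V\subseteq W.
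\end{equation}
\end{prop}
\begin{proof}
For each $j$, Lemma \ref{lem:dual} gives an $\eps$-tree $S_j$ with root $0$ and leaves in $h^{-1}[B\setminus j]$. The least leaf of $S_j$ tends to infinity with $j$. So for large $j$ all leaves lie above level $\ell$, and $S_j\cap T_\ell$ is $\eps$-big above $0$.

As $\J$ is tall, there are positive numbers $\delta_j\to0$ with $\theta(\{n\})\le\delta_j$ for all $n\ge j$. Choose an infinite set $M$ of large indices such that $S_j\cap T_\ell$ is the same set $W$ for all $j\in M$, and such that $\sum_{j\in M}\sqrt{\delta_j}<1$.

Fix $s\in W$. For $j\in M$, apply Lemma \ref{lem:key} to the tree $S_j\cap s^\uparrow$ and the fibers $P_x:=h^{-1}[\{h(x)\}]$, which satisfy $\varphi(P_x)\le\delta_j$. Call the resulting set of leaves $X_j$, and put $B_s:=\bigcup_{j\in M}h[X_j]\subseteq B$. Then $h^{-1}[B_s]\setminus s^\uparrow$ is a union of finite sets whose $\varphi$-values are at most $2\sqrt{\delta_j}$, so it belongs to $\I_{\bm m}$ by \eqref{eq:sum}. Also $X_j\subseteq h^{-1}[B_s]$ and $\min X_j\to\infty$. This proves \eqref{eq:located}.

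The first inequality in \eqref{eq:bounds} follows from \eqref{eq:graft} and Lemma \ref{lem:dual}. The second holds because $h^{-1}[\bigcup_{s\in V}B_s]\setminus V^\uparrow\in\I_{\bm m}$ and $\varphi(V^\uparrow)\le\sigma(V)$.
\end{proof}

\begin{thm}\label{thm:notgd}
Let $\J\preceq\I_{\bm m}$ be tall and let $\G$ be a generalized density ideal. Then $\Pow(\omega)/\G$ and $\Pow(\omega)/\J$ are not isomorphic.
\end{thm}
\begin{proof}
Let $\G=\Exh(\nu)$, where $\nu=\sup_n\mu_n$ and the $\mu_n$ have pairwise disjoint finite supports. There is $\eta>0$ with $\mu_n(\omega)\ge\eta$ for infinitely many $n$. Given $N$, split these $n$ into $N$ infinite sets and take the corresponding unions of supports. We obtain $g_1,\ldots,g_N\in\Pow(\omega)/\G$ with $\|g_i\|_\nu\ge\eta$ and
\begin{equation}\label{eq:max}
\|c_1\vee\cdots\vee c_N\|_\nu=\max_i\|c_i\|_\nu\quad\text{whenever $c_i\le g_i$ for all $i$.}
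\end{equation}

Suppose that $\Phi:\Pow(\omega)/\G\to\Pow(\omega)/\J$ is an isomorphism. Applying Lemma \ref{lem:cont} to $\Phi$ and $\Phi^{-1}$, choose successively $\eps,\gamma,\delta\in(0,1)$ such that, for all $g$,
\begin{gather*}
\|g\|_\nu\ge\eta\ \Rightarrow\ \|\Phi(g)\|_\theta>\eps,\qquad \|g\|_\nu<\gamma\ \Rightarrow\ \|\Phi(g)\|_\theta<\eps/2,\\
\|\Phi(g)\|_\theta<\delta\ \Rightarrow\ \|g\|_\nu<\gamma.
\end{gather*}
Fix $\ell$ with $t_\ell\ge2/\eps$ and $\sigma(\{s\})<\delta$ for all $s\in T_\ell$. Take $g_1,\ldots,g_N$ as above with $N:=|T_\ell|\,2^{|T_\ell|}$.

Apply Proposition \ref{prop:local} to a representative of each $\Phi(g_i)$. At least $|T_\ell|$ indices $i$ yield the same set $W$. So we can choose distinct indices $i(s)$, for $s\in W$, and sets $B_s$ satisfying \eqref{eq:located} with $[B_s]\le\Phi(g_{i(s)})$. By \eqref{eq:bounds} we have $\|B_s\|_\theta<\delta$. Hence $c_s:=\Phi^{-1}([B_s])\le g_{i(s)}$ satisfies $\|c_s\|_\nu<\gamma$. By \eqref{eq:max}, $\|\bigvee_{s\in W}c_s\|_\nu<\gamma$, and so $\|\bigcup_{s\in W}B_s\|_\theta<\eps/2$. This contradicts \eqref{eq:bounds}.
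\end{proof}

To distinguish different rapid sequences, we show that the gaps between the sizes of the $I_u$ can be detected in the quotient. The idea of separating ideals by their scales goes back to \cite{LV}.

\begin{lem}\label{lem:gap}
Let $\delta\in(0,1)$ and $u\in\omega$. Let $A_1,\ldots,A_L$ be sets such that every union $A$ of at most $n_u$ of them satisfies $\|A\|_\varphi<\delta$. Then
$$
\|A_1\cup\cdots\cup A_L\|_\varphi\le2\delta+\frac{\log_2L}{m_u}.
$$
\end{lem}
\begin{proof}
Removing a finite set, we may assume that each such union has $\varphi$-value less than $\delta$. By Lemma \ref{lem:dual}, $A_i$ has a cover $C_i\subseteq\bg_\delta(A_i)$ with $\sigma(C_i)\le\delta$. Put
$$
\textstyle V:=n_u\cap\bigcup_iC_i\quad\text{and}\quad C:=\bigcup_iC_i\setminus n_u.
$$
Since $|V|\le n_u$, there is a union $A$ of at most $n_u$ of the $A_i$ with $V\subseteq\bg_\delta(A)$. As $0\notin\bg_\delta(A)$, we get $\varphi(V)\le\delta$ from \eqref{eq:graft} and Lemma \ref{lem:dual}. The set $C$ meets $I_v$ only for $v\ge u$, so $\sigma(C)\le\delta+(\log_2L)/m_u$ by \eqref{eq:ultra}. Finally, $\bigcup_iA_i\subseteq V^\uparrow\cup C^\uparrow$.
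\end{proof}

Let $\bm m'$ be a second rapid sequence, and mark the objects associated with it by primes. We say that $\bm m$ is \textbf{separated from} $\bm m'$ if for all large $\ell$ there is $u$ with
\begin{equation}\label{eq:sep}
\ell\,n'_u\le m_{t_\ell}\quad\text{and}\quad\ell\,t_{\ell+2}\le m'_u.
\end{equation}

\begin{thm}\label{thm:pairwise}
Let $\bm m$ be separated from $\bm m'$. If $\J\preceq\I_{\bm m}$ is tall and $\J'\preceq\I_{\bm m'}$, then $\Pow(\omega)/\J$ and $\Pow(\omega)/\J'$ are not isomorphic.
\end{thm}
\begin{proof}
Take $h,\theta$ and $h',\theta'$ from Lemma \ref{lem:image}, and suppose that $\Phi:\Pow(\omega)/\J\to\Pow(\omega)/\J'$ is an isomorphism. Fix $0<\eps<\|\omega\|_\theta$. By Lemma \ref{lem:cont}, there are $\gamma,\delta\in(0,1)$ such that, for all $b$,
$$
\|\Phi(b)\|_{\theta'}\le3\gamma\ \Rightarrow\ \|b\|_\theta<\eps/2,\qquad\|b\|_\theta<\delta\ \Rightarrow\ \|\Phi(b)\|_{\theta'}<\gamma.
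$$
Choose $\ell$ and $u$ satisfying \eqref{eq:sep}, with $1/\ell<\min\{\gamma,\delta\}$ and $t_{\ell+1}\ge2/\eps$. Apply Proposition \ref{prop:local} to $B=\omega$ at level $\ell+1$. We obtain $W\subseteq T_{\ell+1}$ and sets $B_s$ for $s\in W$.

If $V\subseteq W$ and $|V|\le n'_u$, then \eqref{eq:bounds} and \eqref{eq:sep} give
$$
\Big\|\bigcup_{s\in V}B_s\Big\|_\theta\le\sigma(V)\le\frac{\log_2(1+n'_u)}{m_{t_\ell}}\le\frac1\ell<\delta.
$$
Hence $\|\bigvee_{s\in V}\Phi([B_s])\|_{\theta'}<\gamma$. Now apply Lemma \ref{lem:gap}, for $\bm m'$, to the $h'$-preimages of representatives of the $\Phi([B_s])$. Since $|W|\le t_{\ell+2}$, we get
$$
\Big\|\bigvee_{s\in W}\Phi([B_s])\Big\|_{\theta'}\le2\gamma+\frac{t_{\ell+2}}{m'_u}\le3\gamma.
$$
Therefore $\|\bigcup_{s\in W}B_s\|_\theta<\eps/2$, contrary to \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:basic}, \ref{thm:notgd}, and \ref{thm:pairwise}, it suffices to find rapid sequences $\bm m^\alpha$, for $\alpha\in2^\omega$, each separated from all the others.

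Given positive integers $M_\tau$, for $\tau\in2^{<\omega}$, define a rapid sequence $\bm m^\alpha$ by recursion on $u$:
$$
m^\alpha_u:=M_{\alpha\rest\ell}\,(n^\alpha_u)^2\qquad\text{for }u\in T^\alpha_\ell.
$$
The number $t^\alpha_{\ell+2}$ depends only on the $M_{\alpha\rest i}$ with $i\le\ell$, so we may denote it by $N_{\alpha\rest\ell}$. Order $2^{<\omega}$ first by length and then lexicographically. Choose the $M_\tau$ in this order, so that $M_\tau\ge|\tau|\,N_{\tau'}$ whenever $\tau'$ precedes $\tau$.

Suppose that $\alpha\rest\ell\neq\beta\rest\ell$. There is $k\in\{\ell,\ell+1\}$ such that $\alpha\rest\ell$ lies strictly between $\beta\rest(k-1)$ and $\beta\rest k$. For $u:=t^\beta_k$ we have $n^\beta_u=t^\beta_{k+1}=N_{\beta\rest(k-1)}$. Therefore
$$
\ell\,n^\beta_u\le M_{\alpha\rest\ell}\le m^\alpha_{t^\alpha_\ell}\quad\text{and}\quad\ell\,t^\alpha_{\ell+2}=\ell\,N_{\alpha\rest\ell}\le M_{\beta\rest k}\le m^\beta_u.
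$$
This is \eqref{eq:sep}, and we put $\I_\alpha:=\I_{\bm m^\alpha}$.
\end{proof}

\section{Characterizations of generalized density ideals}\label{sec:char}

We now relate generalized density ideals to $c_0$ in two ways. The first result solves \cite[Question 5.10]{BFP} within the class of density-like ideals. Compare \cite[Proposition 5.4]{BFP}, which treats representations by bounded measures.

\begin{thm}\label{thm:c0}
A density-like ideal is representable in $c_0$ if and only if it is a nonpathological generalized density ideal.
\end{thm}
\begin{proof}
The ``if'' part is \cite[Example 4.2]{BFP}. Conversely, let $f:\omega\to c_0$ represent a density-like ideal $\I$. Put $\mu_k(A):=\sum_{n\in A}|f(n)_k|$ and $\varphi:=\sup_k\mu_k$. Up to a factor of $2$, $\varphi(A)$ is the supremum of $\|\sum_{n\in F}f(n)\|$ over finite $F\subseteq A$. Hence $\I=\Exh(\varphi)$, and $\I$ is nonpathological. Moreover, $\lim_k\mu_k(F)=0$ for each finite $F$.

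Let $\delta$ witness that $\varphi$ is density-like for $\eps=1$. For each $k$ we have
$$
\lim_{a\to\infty}\sup\{\mu_k(F):F\subseteq\omega\setminus a\text{ finite},\ \varphi(F)<\delta\}=0.
$$
Otherwise there would be disjoint finite sets $F_i$ with $\varphi(F_i)<\delta$ and $\inf_i\mu_k(F_i)>0$, and every infinite union of them would have $\varphi$-value $\infty$.

We can thus choose strictly increasing sequences $(a_n)$ and $(k_n)$, with $a_0=k_0=0$, such that:
\begin{itemize}
\item $\mu_k([0,a_n))\le2^{-n}$ for all $k\ge k_n$;
\item $\mu_k(F)\le2^{-n}$ for all $k<k_n$ and all finite $F\subseteq\omega\setminus a_{n+1}$ with $\varphi(F)<\delta$.
\end{itemize}
Put $J_n:=[a_n,a_{n+1})$, and suppose that $\varphi(A\cap J_n)\to0$. Given $\gamma\in(0,\delta)$, let $q$ be so large that $\varphi(A\cap J_n)<\gamma$ for all $n\ge q$.

Fix $k$, say $k_p\le k<k_{p+1}$. The part of $A\setminus a_q$ below $a_p$ has $\mu_k$-measure at most $2^{-q}$; it is empty if $p\le q$. The part in $J_p\cup J_{p+1}$ has measure at most $2\gamma$. For $n\ge\max\{p+2,q\}$, the part in $J_n$ has measure at most $2^{1-n}$. Thus $\varphi(A\setminus a_q)\le2\gamma+5\cdot2^{-q}$. It follows that $A\in\I$, and Lemma \ref{lem:crit} applies.
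\end{proof}

The easy direction of the next theorem is known, see \cite{Fa01,Ol06}. The other is an application of the stabilizer method of \cite{DH,Fa01}.

\begin{thm}\label{thm:borel}
An analytic P-ideal $\I$ is a generalized density ideal if and only if $E_\I\le_{\mathrm B}E_{c_0}$.
\end{thm}
\begin{proof}
\textsc{Only If part.} Let $(X_n,d_n)$ be finite pseudometric spaces. The map
\begin{equation}\label{eq:kur}
(x_n)_n\mapsto\big(d_n(x_n,z):n\in\omega,\ z\in X_n\big)
\end{equation}
reduces the relation $d_n(x_n,y_n)\to0$ to $E_{c_0}$. Apply this to $X_n=\Pow(\operatorname{supp}\mu_n)$ and $d_n(A,B)=\mu_n(A\triangle B)$.

\medskip
\textsc{If part.} Let $\I=\Exh(\varphi)$, and let $f:\Pow(\omega)\to\mathbb R^\omega$ be a Borel reduction. Choose decreasing dense open sets $U_n$ such that $U:=\bigcap_nU_n$ is invariant under finite changes and $f\rest U$ is continuous. We construct strictly increasing sequences $(a_n)$ and $(k_n)$, starting at $0$, and sets $s_n\subseteq J_n:=[a_n,a_{n+1})$. We require that every $x$ with $x\cap J_n=s_n$ lies in $U_n$, and that for all $x,y\in U$ with $x\cap J_n=y\cap J_n=s_n$:
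\begin{enumerate}[label=(\textsc{s}\arabic*)]
\item\label{s1} if $x\setminus a_n=y\setminus a_n$, then $|f(x)_j-f(y)_j|\le2^{-n}$ for all $j\ge k_{n+1}$;
\item\label{s2} if $x\cap a_n=y\cap a_n$, then $|f(x)_j-f(y)_j|\le2^{-n}$ for all $j<k_{n+1}$.
\end{enumerate}
Given $a_n$ and $k_n$, consider the Polish space $Z:=\{z\in U:z\cap a_n=\emptyset\}$. Since $\Fin\subseteq\I$, it is the increasing union of the relatively closed sets
$$
Z_k:=\{z\in Z:|f(w\cup z)_j-f(w'\cup z)_j|\le2^{-n}\text{ for all }w,w'\subseteq a_n,\ j\ge k\}.
$$
By the Baire category theorem, there is $k_{n+1}>k_n$ such that $Z_{k_{n+1}}$ has an interior point $z$. Put $s_n:=z\cap J_n$. If $a_{n+1}$ is large enough, then \ref{s1} holds by the choice of $z$. So do the other two requirements, because $U_n$ is open and $f\rest U$ is continuous at the finitely many points $w\cup z$.

Let $M$ be the set of even numbers or the set of odd numbers. For $A\subseteq\bigcup_{n\in M}J_n$, put $A^*:=A\cup\bigcup_{n\notin M}s_n$, which belongs to $U$. Let $n\in M\setminus\{0\}$ and $k_n\le j<k_{n+2}$. Compare $A^*$ with $(A\setminus a_n)^*$ using \ref{s1} at $n-1$, and the latter with $(A\cap J_n)^*$ using \ref{s2} at $n+1$. This gives
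$$
|f(A^*)_j-f((A\cap J_n)^*)_j|\le2^{2-n}.
$$
For $F\subseteq J_n$, define $e_n(F):=\max\{|f(F^*)_j-f(\emptyset^*)_j|:k_n\le j<k_{n+2}\}$. As $f$ is a reduction, $A\in\I$ if and only if $e_n(A\cap J_n)\to0$ along $M$.

Suppose that $A\notin\I$ and $\varphi(A\cap J_n)\to0$. Then there is an infinite $M'\subseteq M$ with $\inf_{n\in M'}e_n(A\cap J_n)>0$ and $\sum_{n\in M'}\varphi(A\cap J_n)<\infty$. The set $A\cap\bigcup_{n\in M'}J_n$ is positive by the first condition and lies in $\I$ by the second, which is absurd. Since every set is the union of its even and odd parts, Lemma \ref{lem:crit} applies.
\end{proof}

We can now list all generalized density ideals below $\I_{\bm m}$. As usual, $\Fin\oplus\Pow(\omega)$ consists of the sets with finitely many even elements, and $\emptyset\times\Fin$ consists of the subsets of $\omega^2$ whose vertical sections are all finite. We use the following fact \cite[Fact 2.3]{FZ}: an analytic P-ideal with no tall restriction to a positive set is isomorphic to $\Fin$, $\Fin\oplus\Pow(\omega)$, or $\emptyset\times\Fin$.

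\begin{thm}\label{thm:class}
Let $\bm m$ be rapid and $\J\preceq\I_{\bm m}$. Then the following are equivalent:
\begin{enumerate}[label={\rm(\textsc{c}\arabic*)}]
\item\label{c1} $\J$ is representable in $c_0$;
\item\label{c2} $\J$ is a generalized density ideal;
\item\label{c3} $E_\J\le_{\mathrm B}E_{c_0}$;
\item\label{c4} $\Pow(\omega)/\J$ is isomorphic to the quotient by a generalized density ideal;
\item\label{c5} $\J$ is isomorphic to $\Fin$, $\Fin\oplus\Pow(\omega)$, or $\emptyset\times\Fin$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:image}, $\J$ is density-like. So Theorem \ref{thm:c0} gives \ref{c5}$\implies$\ref{c1}$\implies$\ref{c2}, and Theorem \ref{thm:borel} gives \ref{c2}$\iff$\ref{c3}. The implication \ref{c2}$\implies$\ref{c4} is trivial.

Assume \ref{c4}. Restrictions of generalized density ideals to positive sets are generalized density ideals, so \ref{c4} also holds for each restriction $\J\rest B\preceq\I_{\bm m}$. By Theorem \ref{thm:notgd}, none of these is tall, and \ref{c5} follows.
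\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We first show that Theorem \ref{thm:class} cannot be improved. Let $\I=\Exh(\varphi)$ be any tall density-like ideal. There are sets $G_i$ and numbers $\eta_i$ with
\begin{equation}\label{eq:Gi}
0<\eta_i<\|G_i\|_\varphi\le\varphi(G_i)\le2^{-i}\qquad(i\in\omega).
\end{equation}
Indeed, let $\delta<\|\omega\|_\varphi$ witness that $\varphi$ is density-like for $\eps=2^{-i}$. Since $\varphi(\{n\})\to0$, there are disjoint finite sets $F_n$ with $\delta/2\le\varphi(F_n)<\delta$, and we let $G_i$ be a suitable infinite union of them.

The following is a special case of results of Solecki \cite{So}.

\begin{prop}\label{prop:three}
Each of the three ideals in \ref{c5} is $\preceq\I$.
\end{prop}
\begin{proof}
Choose pairwise disjoint finite sets $F_{i,n}\subseteq G_i$ with $\varphi(F_{i,n})>\eta_i$. By \eqref{eq:sum} and \eqref{eq:Gi}, the map which sends the points of $F_{i,n}$ to $(i,n)$ witnesses $\emptyset\times\Fin\preceq\I$. Also $\Fin\oplus\Pow(\omega)\preceq\Fin\preceq\emptyset\times\Fin$.
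\end{proof}

It is natural to look for a still stronger example, in which every equivalence relation Borel reducible to both $E_\I$ and $E_{c_0}$ is as simple as those given by the ideals in \ref{c5}. No such example exists. The latter relations are classifiable by countable structures, whereas orbit relations of turbulent actions are not \cite{Hj}.

\begin{thm}\label{thm:turb}
For every tall density-like ideal $\I$ there is a turbulent action whose orbit equivalence relation is Borel reducible to both $E_\I$ and $E_{c_0}$.
\end{thm}
\begin{proof}
Let $\mathbb T=\mathbb R/\mathbb Z$, and let $|a|$ be the distance from $a\in\mathbb T$ to $0$. Given $i$, $n$, an integer $p\ge4$, and a finite set $K$, we first find an integer $q>n$, a finite set $F\subseteq G_i\setminus K$, and a map $\lambda:\mathbb T\to\Pow(F)$ such that
\begin{equation}\label{eq:loop}
\begin{aligned}
|a-b|\ge2/p\ &\implies\ \varphi(\lambda(a)\triangle\lambda(b))>\eta_i,\\
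|a-b|\le1/(pq)\ &\implies\ \varphi(\lambda(a)\triangle\lambda(b))\le2^{-n}.
\end{aligned}
\end{equation}
Take disjoint finite sets $F_j\subseteq G_i\setminus K$, for $j\in\mathbb Z/p\mathbb Z$, with $\varphi(F_j)>\eta_i$ and with all points of $\varphi$-value at most $2^{-n}$. Let $F$ be their union, let $q>n+2\max_j|F_j|$, and divide $\mathbb T$ into $pq$ equal half-open arcs. Let $\lambda$ be constant on each arc and change by at most one point between adjacent arcs. On $[j/p,(j+1)/p]$, let it pass from $F_j$ to $F_{j+1}$ by first adding the points of $F_{j+1}$ and then deleting those of $F_j$. On that interval, $\lambda$ is contained in $F_j\cup F_{j+1}$ and contains one of these two sets. This gives \eqref{eq:loop}.

Apply this recursively to all pairs $i\le n$, keeping the sets $F$ pairwise disjoint and using $p_{n,0}:=4$ and $p_{n,i+1}:=2p_{n,i}q_{n,i}$. We obtain integers $q_{n,i}$ and maps $\lambda_{n,i}$. Let $X_n$ be the subgroup of $\mathbb T$ of order $p_{n,n+1}$, with the invariant metric
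$$
d_n(a,b):=\sum_{i\le n}2^{-i}\min\{1,p_{n,i}|a-b|\}.
$$
The Polish group $H:=\{x\in\prod_nX_n:d_n(x_n,0)\to0\}$, with the supremum metric, acts on $\prod_nX_n$ by translation. Its orbit relation reduces to $E_{c_0}$ by \eqref{eq:kur}.

The orbits are dense. They are meager, since $H$ is a dense Borel subgroup which is proper because $d_n(1/2,0)\ge1$. The generator $1/p_{n,n+1}$ of $X_n$ has $d_n$-distance at most $1/q_{n,n}\to0$ from $0$. So each local orbit of a point $x$ contains all points which differ from $x$ in finitely many sufficiently large coordinates. Thus the action is turbulent.

Put $f(x):=\bigcup_n\bigcup_{i\le n}\lambda_{n,i}(x_n)$, which defines a continuous map. Since $q_{n,i}>n$, we have $x-y\in H$ if and only if, for every $i$, the inequality $|x_n-y_n|<2/p_{n,i}$ holds for all large $n$. If this fails for some $i$, then $\|f(x)\triangle f(y)\|_\varphi\ge\eta_i$ by \eqref{eq:loop}. If it holds for every $i$, then each set
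$$
\Delta_i:=\bigcup_{n\ge i}\big(\lambda_{n,i}(x_n)\triangle\lambda_{n,i}(y_n)\big)\subseteq G_i
$$
lies in $\I$ by \eqref{eq:loop} and \eqref{eq:sum}. Then $f(x)\triangle f(y)=\bigcup_i\Delta_i\in\I$ by \eqref{eq:Gi} and \eqref{eq:sum}. So $f$ is a reduction to $E_\I$.
\end{proof}

Next, recall from \cite{KL} that a lscsm is \textbf{strongly-density-like} with constant $c>0$ if one can take $\delta=c\eps$ in the definition of a density-like lscsm. In \cite[Question 5]{KL} it is asked whether some density-like ideal has no such generator. The answer is negative.

\begin{prop}\label{prop:strong}
For every $c\in(0,1)$, every density-like ideal is generated by a lscsm which is strongly-density-like with constant $c$.
\end{prop}
\begin{proof}
Let $\varphi$ be density-like and $r:=\sqrt c$. Put $\eps_0:=1$, and choose $\eps_{n+1}\in(0,r\eps_n]$ witnessing that $\varphi$ is density-like for $\eps_n$. Define $g$ by $g(0)=0$, $g(\eps_n)=r^n$, $g$ affine on each $[\eps_{n+1},\eps_n]$, and $g=1$ on $[1,\infty]$. Then $g$ is continuous, nondecreasing, and strictly increasing on $[0,1]$. As $g(t)/t$ is nonincreasing, $g$ is subadditive. So $\psi:=g\circ\varphi$ is a lscsm with $\Exh(\psi)=\Exh(\varphi)$.

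Since $\psi\le1$, it suffices to consider $\eps\le1$, say $r^n\le\eps<r^{n-1}$. If $(F_k)$ are disjoint finite sets with $\psi(F_k)<c\eps<r^{n+1}$, then $\varphi(F_k)<\eps_{n+1}$. Hence some infinite union of them has $\varphi$-value less than $\eps_n$, and so $\psi$-value less than $r^n\le\eps$.
\end{proof}

The relation built in Theorem \ref{thm:turb} is a $c_0$-equality in the sense of \cite{Fa01}, but it is not presented by an ideal. We have not been able to settle the following.

\begin{question}
Is there a tall density-like ideal $\I$ such that $E_\G\not\le_{\mathrm B}E_\I$ for every tall generalized density ideal $\G$? Do the ideals $\I_{\bm m}$ have this property?
\end{question}

\end{document}
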